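\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\usepackage{hyperref}

\title[Integrality of critical Hecke $L$-values]{Integrality of critical Hecke $L$-values via the Bochner--Martinelli kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\an}{\mathrm{an}}
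\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frmm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\numberwithin{equation}{subsection}

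\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kings and Sprang that the regularized critical Hecke $L$-values of a totally complex number field are integral multiples of CM periods. The periods and the ring of coefficients are the same as theirs. We work with a vector bundle without cohomology on a CM abelian scheme, so that an equivariant cohomology class with prescribed residues exists and is unique. Over $\C$ this class is the sum of the Bochner--Martinelli kernel over the period lattice, and Hecke's integral identifies one of its derivatives with the $L$-value. The Poincar\'e bundle, the polylogarithm and currents are not used.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Critical Hecke $L$-values}
Let $L$ be a totally complex number field of degree $2d$ and $\chi$ an algebraic Hecke character of $L$ of conductor $\frf$. The point $s=0$ is critical for $L_\frf(\chi,s)=\sum_{(\fra,\frf)=1}\chi(\fra)N\fra^{-s}$ exactly when there are a CM type $\Sigma=\{\sigma_1,\dots,\sigma_d\}$ of $L$ and integers $\alpha_j\ge1$, $\beta_j\ge0$ with
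\[
\chi((\lambda))=\prod_{j=1}^d\frac{\ol{\sigma_j(\lambda)}^{\,\beta_j}}{\sigma_j(\lambda)^{\alpha_j}}
\qquad\text{for }\lambda\equiv1\ \mathrm{mod}^{\times}\,\frf .
\]
That $L_\frf(\chi,0)$ is then an algebraic multiple of a product of periods was proved by Damerell \cite{Dam} for imaginary quadratic fields and by Shimura \cite{Shi} for CM fields, where Katz \cite{Katz-CM} also obtained integrality. Extensions of imaginary quadratic fields were treated by Colmez \cite{Col} and by Bergeron, Charollois and Garcia \cite{BCG2}. The general case, including integrality, is the main theorem of Kings and Sprang \cite[Theorem 4.10]{KS}; see also their survey \cite{KS-survey}.

Kufner \cite{Kuf} deduced Deligne's conjecture for $\chi$ from their work. Jin, Liu and Sun \cite{JLS} gave another proof of this conjecture, which concerns rationality, by means of Eisenstein cohomology. For integrality in general we know of no proof other than that of \cite{KS}. The recent papers of Du \cite{Du} and Liu \cite{Liu} develop its construction further.

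\subsection*{The main result}
The purpose of this paper is to give a simpler proof of the following theorem.

\begin{theorem*}[Kings--Sprang, see Theorem \ref{thm:main}]
Let $R\subset\C$ be an $\sO_{L^{\mathrm{Gal}}}[1/d_L]$-algebra and $\cA/R$ an abelian scheme with CM by $\sO_L$ and $\cA(\C)=\C^\Sigma/\sO_L$. Let $\Omega$ and $\Omega^\vee$ be the periods of eigenbases of the invariant differentials of $\cA$ and $\cA^\vee$. Assume that $\frf\ne\sO_L$, that the point $1\in\C^\Sigma/\frf$ of $\frf\otimes_{\sO_L}\cA$ is defined over $R$, and that $\chi$ has values in the number field $E$. Then for every integral ideal $\frc$ prime to $\frf$
\[
\frac{(\alpha-\ul1)!\,(2\pi i)^{|\beta|}}{\Omega^\alpha\,\Omega^{\vee\beta}}\,
\bigl(\chi(\frc)N\frc-1\bigr)L_\frf(\chi,0)\in\sO_ER\Bigl[\frac1{\frf N\frc}\Bigr].
\]
\end{theorem*}

Theorem \ref{thm:main} also contains the other assertions of \cite[Theorem 4.10]{KS}, namely the case $\frf=\sO_L$ and the algebraicity of the unregularized value. The $p$-adic interpolation in \cite[\S5]{KS} is a separate theorem, which we do not discuss.

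\subsection*{Overview of the approach}
One has to show that the sums $\sum f(\lambda)\ol\lambda{}^{\beta}\lambda^{-\alpha}$, where $f$ is a periodic function and $\lambda$ runs over $\sO_L$ modulo a group of units $\Gamma$, are integral up to periods. For $d=1$ and $\beta=0$ they are Taylor coefficients of the differential $\sum f(\lambda)\,\dd z/(z-\lambda)$, which can be recovered algebraically from its residues. Kings and Sprang, building on \cite{BK} and \cite{BKL}, saw that for general $d$ this differential should be replaced by a $\Gamma$-equivariant coherent cohomology class of degree $d-1$. We take this idea from them, together with their periods, their regularizing functions and their manifold model for equivariant cohomology. We change the construction and the computation of the class in three ways.

First, the regularization by $\frc$ is built into the coefficients. We use the bundle of functions of trace zero on an \'etale covering of degree $N\frc$. It has no cohomology, for an elementary reason. In \cite{KS} the required vanishing comes from the completed Poincar\'e bundle, and one needs its cohomology, the theorem on formal functions and derived limits.

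Second, the factor $\ol\lambda{}^{\beta}$ is built into the residue. We tensor with the functions of degree at most $|\beta|$ on the universal vector extension of $\cA$ and prescribe a monomial as residue. Local sections are then ordinary functions on a smooth group scheme, and we differentiate them at the origin. This replaces the universal connection, the splitting principle, the moment maps and the comparison with the logarithm sheaf. Only one isogeny needs to have invertible degree, so the refinement in \cite[\S2.5]{KS}, which avoids inverting $N\frf$, is not needed either.

Third, the class is represented by a sum over the period lattice, in which the Bochner--Martinelli kernel takes the place of $\dd z/z$. This kernel is an integral of a Gaussian form whose closedness is checked in one line. In \cite[\S3]{KS} a representative is found by solving a differential equation for currents by Fourier expansion, following Levin and Nori, and is then transformed by the functional equation of Epstein zeta functions.

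Each of these steps has antecedents. The use of non-trivial additive characters modulo $\frc$ goes back to Cassou-Nogu\`es \cite{CN}. For totally real fields, Bannai, Hagihara, Yamada and Yamamoto \cite{BHYY} obtain the resulting twisted zeta values as derivatives of an equivariant coherent class on a torus. For elliptic curves, Eisenstein and Kronecker series were described on the universal vector extension by Katz \cite[Appendix C]{Katz-Eis} and by Fonseca and Matthes \cite{FM}. Our lattice sum is a Dolbeault analogue of the transgression of the Mathai--Quillen form \cite{MQ} in the work of Bergeron, Charollois and Garcia \cite{BCG1,BCG2}. The final integration is Hecke's.

\subsection*{Outline of the paper}
Section \ref{sec:CM} fixes the abelian scheme, its periods and its coverings. Section \ref{sec:class} constructs the class and extracts from it an element of $R$, which is computed in Section \ref{sec:computation}. Section \ref{sec:L} deduces the theorem. The appendix states the general facts on equivariant cohomology and residues that we use. No result of \cite{KS} enters the proofs.

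\section{CM abelian schemes and their coverings}\label{sec:CM}

This section describes the geometric objects and their complex points.

\subsection{Set up and periods}
Let $L$ be totally complex of degree $2d$, with discriminant $d_L$ and Galois closure $L^{\mathrm{Gal}}\subset\C$. Let $\Sigma=\{\sigma_1,\dots,\sigma_d\}$ be a CM type of $L$, lifted from a CM subfield. We put $\lambda_j:=\sigma_j(\lambda)$ and thereby regard $L$ as a subring of $\C^d$. Fix $\alpha\in\Z_{\ge1}^d$ and $\beta\in\Z_{\ge0}^d$. We write $\ul1=(1,\dots,1)$, $z^\alpha=\prod z_j^{\alpha_j}$, $\alpha!=\prod\alpha_j!$ and $|\beta|=\sum\beta_j$. Unless stated otherwise, ideals of $L$ are integral and non-zero.

\begin{notation}\label{not:setup}
We fix a ring $R$ with $\sO_{L^{\mathrm{Gal}}}[1/d_L]\subset R\subset\C$ and the following data:
\begin{enumerate}
\item an abelian scheme $\cA/R$ of relative dimension $d$ with CM by $\sO_L$ of type $\Sigma$;
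\item an $\sO_L$-linear isomorphism $\xi\colon\sO_L\cong H_1(\cA(\C),\Z)$;
\item $R$-bases $\omega_1,\dots,\omega_d$ of $\omega_{\cA/R}$ and $v_1,\dots,v_d$ of $\omega_{\cA^\vee/R}$, the modules of invariant differentials, such that $\lambda\in\sO_L$ acts on $\omega_j$ by $\lambda_j$ and on $v_j$ by $\ol\lambda_j$.
\end{enumerate}
These data, and any finite set of sections, descend to a finitely generated subring. We may and do assume that $R$ is noetherian. Unit sections are denoted by $e$.
\end{notation}

Let $\sH:=\Hom_R(H^1_{\mathrm{dR}}(\cA/R),R)\cong H^1_{\mathrm{dR}}(\cA^\vee/R)$. Since $\sO_L\otimes R$ is a product of copies of $R$, the Hodge sequence
\[
0\to\omega_{\cA^\vee/R}\to\sH\to\Lie(\cA/R)\to0
\]
decomposes into eigenspaces. Hence the basis of $\Lie(\cA/R)$ dual to $(\omega_j)$ lifts uniquely to elements $u_j\in\sH$ on which $\lambda$ acts by $\lambda_j$. By means of $\xi$ we identify
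\[
\sH\otimes_R\C=H_1(\cA(\C),\C)=L\otimes_\Q\C=\C^d\times\C^d,
\]
with coordinates $(z,w)$ in which $\lambda\in L$ is the point $(\lambda,\ol\lambda)$. Then $\cA(\C)=\C^d/\sO_L$, with coordinate $z$.

\begin{definition}
Let $\xi^\vee(1)\in H_1(\cA^\vee(\C),\Q)=\Hom(H_1(\cA(\C),\Q),2\pi i\Q)$ be the linear form $\xi(\lambda)\mapsto2\pi i\operatorname{Tr}_{L/\Q}(\lambda)$. The \emph{periods} $\Omega,\Omega^\vee\in(\C^\times)^d$ are given by
\[
\Omega_j:=\int_{\xi(1)}\omega_j,\qquad\Omega_j^\vee:=\int_{\xi^\vee(1)}v_j .
\]
\end{definition}

These are the periods of \cite[\S4.2]{KS}. The sign convention in the duality will not matter. In coordinates $\xi^\vee(1)=2\pi i\sum_j(z_j+w_j)$, and therefore
\begin{equation}\label{eq:periods}
\omega_j=\Omega_j\,\dd z_j,\qquad
u_j=\frac1{\Omega_j}\frac{\partial}{\partial z_j},\qquad
v_j=\frac{\Omega^\vee_j}{2\pi i}\frac{\partial}{\partial w_j}.
\end{equation}

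\subsection{The universal vector extension}
Let
\[
0\to W\to\cG\to\cA\to0
\]
be the universal vector extension of $\cA$. We use the following facts, all of which are functorial in $\cA$ (see \cite[Chapter I]{MM} and \cite[\S10.1]{Del}). The group scheme $\cG$ is smooth and commutative, $W$ is the vector group of $\omega_{\cA^\vee/R}$, and the sequence of Lie algebras is the Hodge sequence. The exponential map identifies $\cG(\C)$ with $H_1(\cA(\C),\C)/H_1(\cA(\C),\Z)$.

Thus $\cG(\C)=(\C^d\times\C^d)/\sO_L$, and the map to $\cA(\C)$ is $(z,w)\mapsto z$. Let $y_1,\dots,y_d$ be the coordinates on $W$ dual to $v_1,\dots,v_d$. For $\lambda\in\sO_L$ the point $(\lambda,w)\equiv(0,w-\ol\lambda)$ lies in $W(\C)$, and by \eqref{eq:periods}
\begin{equation}\label{eq:y}
y^\beta(\lambda,w)=\frac{(2\pi i)^{|\beta|}}{\Omega^{\vee\beta}}\,(w-\ol\lambda)^\beta .
\end{equation}

\subsection{Coverings and periodic functions}\label{sec:coverings}
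For an ideal $\fra$ let $\cA(\fra):=\fra\otimes_{\sO_L}\cA$ be the Serre construction \cite[\S7]{Con}. It is an abelian scheme with Lie algebra $\fra\otimes_{\sO_L}\Lie(\cA/R)$ and complex points $\C^d/\fra$.

\begin{definition}
The ideal $\fra$ is \emph{\'etale over $R$} if $\sigma_j(\fra)R=R$ for $j=1,\dots,d$. We write $R[1/\fra]$ for the smallest extension of $R$ in $\C$ over which $\fra$ is \'etale. If a power of $\fra$ is generated by $a$, this is the ring $R[1/(a_1\cdots a_d)]\subset R[1/N\fra]$.
\end{definition}

\begin{remark}
In \cite{KS} the embeddings of $L$ implicit in the notation $R[1/\frf]$ are not specified. The property used there, in the proof of Theorem 4.9, is that $\cA(\frf)\to\cA$ is \'etale over this ring. Ours is the smallest ring with that property. In particular, we do not invert the ideals $\ol\sigma_j(\frf)$.
\end{remark}

Let $\fra$ be \'etale over $R$. Then $\cA(\fra)\to\cA$ is an isomorphism on Lie algebras and hence finite \'etale. Its kernel $\cK_\fra$ is finite \'etale over $R$, and $\cK_\fra(\C)=\sO_L/\fra$. We put
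\[
\Phi(\fra):=H^0(\cK_\fra,\sO_{\cK_\fra}).
\]
This is a projective $R$-module, so it embeds into $\Phi(\fra)\otimes_R\C$. We may thus regard it as a ring of $\fra$-periodic functions $\sO_L\to\C$. If $\fra'$ divides $\fra$, then $\Phi(\fra')\subset\Phi(\fra)$. A section of $\cK_\fra$ is open and closed, so $\Phi(\fra)$ contains the characteristic function $\one_{x+\fra}$ of every point $x$ defined over $R$. In particular $\one_\fra\in\Phi(\fra)$.

\section{An equivariant class with prescribed residues}\label{sec:class}

In this section we attach to a periodic function a cohomology class, and to the class an element of $R$.

\subsection{A vector bundle without cohomology}

\begin{notation}\label{not:XY}
Let $\frmm$ and $\frc$ be coprime ideals such that $\frmm$ is \'etale over $R$ and $N\frc\in R^\times$. Consider the \'etale isogenies
\[
\cY:=\cA(\frmm\frc)\xrightarrow{\ \rho\ }\cX:=\cA(\frmm)\xrightarrow{\ q\ }\cA .
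\]
Let $\cD:=\cK_\frmm\smallsetminus e$. This is a closed subscheme of $\cX$, finite \'etale over $R$, and its complement $\cU$ contains $e$. Let $\Gamma\subset\sO_L^\times$ be a subgroup of finite index such that $\gamma^\alpha=\ol\gamma{}^\beta$ for all $\gamma\in\Gamma$. It acts on all of these schemes.
\end{notation}

Locally on $\cA$ the $W$-torsor $\cG$ is trivial, so that functions on $\cG$ are polynomials in $y_1,\dots,y_d$. A change of trivialization is a translation of the $y_j$, which preserves the degree and the leading form of a polynomial. The functions of degree at most $|\beta|$ therefore form a vector bundle $\sN$ on $\cA$, which is an iterated extension of free $\sO_\cA$-modules.

\begin{definition}
We define vector bundles on $\cX$ by
\[
\sE:=\ker(\tr\colon\rho_*\sO_\cY\to\sO_\cX),\qquad
\sF:=\sE\otimes q^*\sN,\qquad
\sM:=\sF\otimes\Omega^d_{\cX/R}.
\]
We let $\gamma\in\Gamma$ act on $\sF$ and $\sM$ by $\ol\gamma{}^{-\beta}\gamma^*$.
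\end{definition}

\begin{proposition}[Vanishing]\label{prop:vanishing}
One has $H^i(\cX,\sM)=0$ for all $i$.
\end{proposition}

\begin{proof}
As $n:=N\frc=\deg\rho$ is a unit, $\rho_*\sO_\cY=\sO_\cX\oplus\sE$. For an abelian scheme over $R$ one has $H^i(\sO)=\bigwedge^iH^1(\sO)$ \cite[Proposition 2.5.2]{BBM}, so that $[n]^*$ acts on $H^i(\sO)$ by the unit $n^i$. The map $n\colon\frmm\to\frmm\frc$ gives an isogeny $\cX\to\cY$ whose composites with $\rho$ are both $[n]$. Hence $\rho^*\colon H^i(\cX,\sO_\cX)\to H^i(\cY,\sO_\cY)$ is bijective, which means that $H^i(\cX,\sE)=0$. Since $\Omega^d_{\cX/R}$ is free, $\sM$ is an iterated extension of copies of $\sE$.
\end{proof}

\subsection{The class}
Write $X$, $D$, $U$ for the complex manifolds attached to $\cX$, $\cD$, $\cU$, and $\sM^{\an}$ for the holomorphic vector bundle attached to $\sM$. For the notation $H^i(\cU,\Gamma;\sM)$ see Appendix \ref{app:equivariant}.

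\begin{corollary}\label{cor:residue}
The composite
\[
\res\colon H^{d-1}(\cU,\Gamma;\sM)\to H^{d-1}(\cU,\sM)^\Gamma\to H^d_\cD(\cX,\sM)^\Gamma
\]
is bijective. The same holds for $\sM^{\an}$ on $U\subset X$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:vanishing} the boundary maps $H^i(\cU,\sM)\to H^{i+1}_\cD(\cX,\sM)$ are bijective. By (R1) these groups vanish for $i<d-1$. So the first arrow is bijective by (E1). By flat base change and GAGA the bundle $\sM^{\an}$ has no cohomology on $X$, and the same argument applies to it.
\end{proof}

Let $\Phi^0(\frmm,\frc):=H^0(\cD,\sE|_\cD)$ be the module of functions of trace zero on $\rho^{-1}\cD=\cK_{\frmm\frc}\smallsetminus\ker\rho$. Extending by zero, we identify it with the set of $f\in\Phi(\frmm\frc)$ such that
\begin{equation}\label{eq:f}
f|_\frmm=0\qquad\text{and}\qquad\sum_{\nu\in\frmm/\frmm\frc}f(\lambda+\nu)=0\quad\text{for all }\lambda\in\sO_L .
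\end{equation}
Since $q$ maps $\cD$ to $e$, the monomial $y^\beta$ on $W$ defines a section of $q^*\sN|_\cD$. It satisfies $\gamma^*y^\beta=\ol\gamma{}^\beta y^\beta$. For $\Gamma$-invariant $f$, the product $fy^\beta$ is thus an invariant section of $\sF|_\cD$. The canonical map $\delta$ of (R2) sends it to an element of $H^d_\cD(\cX,\sM)^\Gamma$.

\begin{definition}
For $f\in\Phi^0(\frmm,\frc)^\Gamma$ let $\Eis(f)\in H^{d-1}(\cU,\Gamma;\sM)$ be the unique class with $\res\Eis(f)=\delta(fy^\beta)$.
\end{definition}

\subsection{Differentiation at the origin}
A local section $F$ of $\sF$ is a function on an open subset of the group scheme $\cG':=\cY\times_\cA\cG$. This group is \'etale over $\cG$, so $u_1,\dots,u_d\in\Lie(\cG/R)$ define commuting invariant vector fields on it. Trivializing $\Omega^d_{\cX/R}$ by $\omega:=q^*(\omega_1\wedge\dots\wedge\omega_d)$, we define a map of sheaves of $R$-modules on $\cU$
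\begin{equation}\label{eq:ell}
\ell\colon\sM\to e_*\sO_{\Spec R},\qquad F\omega\mapsto e^*(u^{\alpha-\ul1}F).
\end{equation}
It is equivariant for the trivial action on the target, because $\ol\gamma{}^{-\beta}\gamma^*$ multiplies $\ell(F\omega)$ by $\ol\gamma{}^{-\beta}\gamma^{\alpha-\ul1}\gamma^{\ul1}=1$. The target has no higher cohomology. By (E1) we obtain
\[
\ell(\Eis(f))\in H^{d-1}(\cU,\Gamma;e_*\sO_{\Spec R})=H^{d-1}(\Gamma,R).
\]

\begin{definition}\label{def:c}
Suppose that $\Gamma$ is torsion free, so that $\Gamma\cong\Z^{d-1}$. We let $c_\Gamma(f)\in R$ be the value of $\ell(\Eis(f))$ on a generator of $H_{d-1}(\Gamma,\Z)\cong\Z$. It is well defined up to sign.
\end{definition}

\section{Explicit computation of the class}\label{sec:computation}

In this section we express $c_\Gamma(f)$ through the following series.

\begin{definition}
For a bounded $\Gamma$-invariant function $f\colon\sO_L\to\C$ and $\operatorname{Re}s\gg0$ put
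\[
E_\Gamma(f,s):=\sum_{\lambda\in\Gamma\backslash(\sO_L\smallsetminus\{0\})}f(\lambda)\,\frac{\ol\lambda{}^\beta}{\lambda^\alpha\,N(\lambda)^s}.
\]
\end{definition}

For the rest of the section $\Gamma$ is torsion free and $f\in\Phi^0(\frmm,\frc)^\Gamma$. We write $\Eis(f)^{\an}$ for the image of $\Eis(f)$ in $H^{d-1}(U,\Gamma;\sM^{\an})$.

\subsection{A resolution by differential forms}\label{sec:resolution}
One has $X=\C^d/\frmm$ and $\cG'(\C)=(\C^d\times\C^d)/\frmm\frc$. Let $V\subset X$ be open, with preimage $\widetilde V\subset\C^d$. A section of $\sF^{\an}$ over $V$ is a polynomial $F$ in $w$ of degree at most $|\beta|$, whose coefficients are holomorphic functions on $\widetilde V$, such that
\begin{equation}\label{eq:sections}
T_\nu F=F\quad(\nu\in\frmm\frc)\qquad\text{and}\qquad\sum_{\nu\in\frmm/\frmm\frc}T_\nu F=0 .
\end{equation}
Here $T_\nu$ is the substitution $(z,w)\mapsto(z+\nu,w+\ol\nu)$.

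We add variables $r\in\R^d_{>0}$ and let $\gamma\in\Gamma$ act by
\[
(z_j,w_j,r_j)\mapsto(\gamma_jz_j,\ \ol\gamma_jw_j,\ |\gamma_j|^{-2}r_j).
\]
By Dirichlet's theorem $\Gamma$ acts on $P:=\{r_1\cdots r_d=1\}\cong\R^{d-1}$ as a lattice of translations. Put $\dd z:=\dd z_1\wedge\dots\wedge\dd z_d$.

\begin{definition}
Let $\sC^k(V)$ be the space of polynomials in $w$ of degree at most $|\beta|$ which satisfy \eqref{eq:sections} and whose coefficients are smooth $(k+d)$-forms on $\widetilde V\times P$ divisible by $\dd z$. With the exterior derivative of the coefficients and the action $\ol\gamma{}^{-\beta}\gamma^*$, this is a complex $\sC^\bullet$ of $\Gamma$-sheaves on $X$.
\end{definition}

Restriction to $r=\ul1$ maps $\sC^\bullet$ to the Dolbeault complex of $\sM^{\an}$. This map is a homotopy equivalence, because the homotopy operator of the Poincar\'e lemma for $P$ preserves \eqref{eq:sections} and divisibility by $\dd z$. Thus $\sC^\bullet$ is a resolution of $\sM^{\an}$. By (E2), a closed $\Psi\in\sC^{d-1}(U)^\Gamma$ has a class $[\Psi]\in H^{d-1}(U,\Gamma;\sM^{\an})$, whose image in $H^{d-1}(U,\sM^{\an})$ is the Dolbeault class of $\Psi|_{r=\ul1}$.

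Write a section of $\sC^k$ near $e$ as $\Psi=\Psi'\wedge\dd z$, where $\Psi'$ involves no $\dd z_j$. We define a $k$-form on $P$ by
\begin{equation}\label{eq:ell-forms}
\ell(\Psi):=\Omega^{-\alpha}\bigl((\partial/\partial z)^{\alpha-\ul1}\Psi'\bigr)\big|_{z=0,\,w=0}.
\end{equation}
Since $\dd\Psi=(\ol\partial_z+\dd_r)\Psi'\wedge\dd z$, this is a map from $\sC^\bullet$ to the de Rham complex of $P$, placed at the point $e$. It is equivariant by the computation following \eqref{eq:ell}, and by \eqref{eq:periods} it is compatible with the algebraic map $\ell$. From (E2) and (E3) we get:

\begin{lemma}\label{lem:integral}
If $\Psi\in\sC^{d-1}(U)^\Gamma$ is closed and $\Eis(f)^{\an}=a[\Psi]$ with $a\in\C$, then
$c_\Gamma(f)=\pm a\int_{\Gamma\backslash P}\ell(\Psi)$. \qed
\end{lemma}

\subsection{The Gaussian form and its lattice sum}
On $\C^d\times\R_{>0}^d$ put
\[
\zeta_j:=r_j\ol z_j,\qquad h(z,r):=\sum_jz_j\zeta_j=\sum_jr_j|z_j|^2,\qquad
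\kappa:=e^{-h}\,\dd\zeta_1\wedge\dots\wedge\dd\zeta_d\wedge\dd z .
\]
The form $\kappa$ is closed, because $\dd h$ is a combination of the $\dd\zeta_j$ and the $\dd z_j$. It is $\Gamma$-invariant, because $\gamma^*\zeta_j=\gamma_j^{-1}\zeta_j$. Replace $r$ by $tr$, where $t>0$ and now $r\in P$. Then $\kappa=\varphi_t+\frac{\dd t}t\wedge\psi_t$, with the invariant forms on $\C^d\times P$
\begin{align*}
\varphi_t&=t^de^{-th}\,\dd\zeta_1\wedge\dots\wedge\dd\zeta_d\wedge\dd z,\\
\psi_t&=t^de^{-th}\,\eta,\qquad
\eta:=\sum_j(-1)^{j-1}\zeta_j\,\dd\zeta_1\wedge\dots\wedge\widehat{\dd\zeta_j}\wedge\dots\wedge\dd\zeta_d\wedge\dd z .
\end{align*}
The equation $\dd\kappa=0$ gives
\begin{equation}\label{eq:transgression}
\dd\psi_t=t\frac{\partial}{\partial t}\varphi_t .
\end{equation}
In particular the form
\[
B:=\int_0^\infty\psi_t\,\frac{\dd t}t=(d-1)!\,h^{-d}\eta\qquad(z\neq0)
\]
is closed. Its restriction to $r=\ul1$ is the Bochner--Martinelli kernel of (R3).

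For $\tau\in\{\kappa,\varphi_t,\psi_t\}$ we form the theta series
\[
\theta(\tau):=\sum_{\lambda\in\sO_L}f(\lambda)\,(w-\ol\lambda)^\beta\,\tau(z-\lambda,r).
\]
It converges locally uniformly with all its derivatives. Applying $T_\nu$ amounts to replacing $f(\lambda)$ by $f(\lambda+\nu)$, so $\theta(\tau)$ satisfies \eqref{eq:sections} by \eqref{eq:f}. The substitution $\lambda\mapsto\gamma\lambda$ shows that $\gamma^*\theta(\tau)=\ol\gamma{}^\beta\theta(\tau)$. Hence $\theta(\psi_t)\in\sC^{d-1}(X)^\Gamma$.

\begin{lemma}\label{lem:decay}
Let $z$ vary in a compact set $K\subset\C^d$ and $r$ in a compact subset of $P$. There is $b>0$ such that the coefficients of $\theta(\varphi_t)$ and $\theta(\psi_t)$, and each of their derivatives, are
\begin{enumerate}
\item $O(e^{-b/t})$ as $t\to0$;
\item $O(e^{-bt})$ as $t\to\infty$, after omitting the terms with $\lambda\in K$.
\end{enumerate}
\end{lemma}

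\begin{proof}
Write $\ol\lambda=\ol z-\ol{(z-\lambda)}$. The functions in question are then finite sums of series
\[
\sum_\lambda f(\lambda)\,Q(z-\lambda)\,e^{-th(z-\lambda,r)},
\]
multiplied by powers of $t$ and by smooth functions of $(z,r)$. Here $Q$ is a polynomial on the real vector space $\C^d$. Statement (2) follows, since $h(z-\lambda,r)$ is bounded below by a positive multiple of $1+|\lambda|^2$ for $\lambda\notin K$.

By \eqref{eq:f} the periodic function $f$ has mean zero, so it is a linear combination of non-trivial characters of $\sO_L$. For each of them Poisson summation turns the series into a sum over a coset of the dual lattice which does not contain $0$. Up to a factor of absolute value one, the term with index $l$ is the Fourier transform of $Qe^{-th}$ at $l$. This is a polynomial in $l_j$, $\ol l_j$, $(tr_j)^{-1}$ times $\exp(-\pi^2\sum_j|l_j|^2/(tr_j))$, and (1) follows.
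\end{proof}

\begin{proposition}\label{prop:representative}
The integral $\Psi:=\int_0^\infty\theta(\psi_t)\frac{\dd t}t$ is a closed element of $\sC^{d-1}(U)^\Gamma$, and
\[
\Eis(f)^{\an}=\pm\frac{(2\pi i)^{|\beta|}}{\Omega^{\vee\beta}}\,[\Psi].
\]
\end{proposition}

\begin{proof}
The lattice points in $\widetilde U$ are those of $\frmm$, and $f$ vanishes there. By Lemma \ref{lem:decay} the integral converges on $\widetilde U\times P$, locally uniformly with all derivatives. By \eqref{eq:transgression} and the same lemma, $\dd\Psi=\bigl[\theta(\varphi_t)\bigr]_{t=0}^{t=\infty}=0$.

By Corollary \ref{cor:residue} it remains to compare residues, and this can be done near each point of $D$. Let $V$ be a small polydisc around such a point. Then $\widetilde V$ is a disjoint union of polydiscs $V_\lambda$, whose centres $\lambda$ run through a coset of $\frmm$ in $\sO_L$. Let $g$ be the section of $\sF^{\an}$ over $V$ which equals $f(\lambda)(w-\ol\lambda)^\beta$ on $V_\lambda$. On $V_\lambda\smallsetminus\{\lambda\}$ the term with index $\lambda$ of $\theta(\psi_t)$ contributes $g\,B(z-\lambda,r)$ to $\Psi$. The sum of the other terms is $O(t^d)$ as $t\to0$ and $O(e^{-bt})$ as $t\to\infty$, with all derivatives and on the whole of $V_\lambda$. Its integral therefore defines an element of $\sC^{d-1}(V)$. This element is closed by continuity, and so it has residue zero.

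By (R3) we conclude that $\res[\Psi]=\pm\delta(g|_D)$ at the given point, with a sign depending only on $d$. By \eqref{eq:y} one has $fy^\beta=(2\pi i)^{|\beta|}(\Omega^{\vee\beta})^{-1}g|_D$ there. This proves the claim.
\end{proof}

\subsection{Hecke's integral}

\begin{theorem}[Explicit formula]\label{thm:formula}
Let $\Gamma$ be torsion free and $f\in\Phi^0(\frmm,\frc)^\Gamma$. Then $E_\Gamma(f,s)$ extends to an entire function, and
\[
c_\Gamma(f)=\pm\frac{(\alpha-\ul1)!\,(2\pi i)^{|\beta|}}{\Omega^\alpha\,\Omega^{\vee\beta}}\,E_\Gamma(f,0).
\]
\end{theorem}

\begin{proof}
Apply \eqref{eq:ell-forms} to $\theta(\kappa)$, with $\R^d_{>0}$ in place of $P$. In the term with index $\lambda$, the derivative $\partial/\partial z_j$ acts only on the exponential and multiplies it by $-r_j\ol{(z_j-\lambda_j)}$. At $z=0$ this factor becomes $r_j\ol\lambda_j$, and the translate of $\dd\zeta_j$ becomes $-\ol\lambda_j\dd r_j$. Hence
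\begin{equation}\label{eq:ell-theta}
\ell(\theta(\kappa))=(-1)^{d+|\beta|}\,\Omega^{-\alpha}\sum_{\lambda}f(\lambda)\,\ol\lambda{}^{\alpha+\beta}\,r^\alpha e^{-\sum_jr_j|\lambda_j|^2}\,
\frac{\dd r_1}{r_1}\wedge\dots\wedge\frac{\dd r_d}{r_d}.
\end{equation}
Consider
\[
I(s):=\int_{\Gamma\backslash\R^d_{>0}}(r_1\cdots r_d)^s\,\ell(\theta(\kappa)).
\]
In the coordinates $(t,r)\in\R_{>0}\times P$ the integrand is $t^{ds}\frac{\dd t}t\wedge\ell(\theta(\psi_t))$, because $\ell(\theta(\varphi_t))$ is a $d$-form on $P$ and so vanishes. As $\Gamma\backslash P$ is compact and $f(0)=0$, Lemma \ref{lem:decay} shows that $I(s)$ is entire and that $I(0)=\pm\int_{\Gamma\backslash P}\ell(\Psi)$.

For $\operatorname{Re}s\gg0$ we may unfold \eqref{eq:ell-theta}, that is, sum over $\lambda$ modulo $\Gamma$ and integrate over all of $\R^d_{>0}$. The integral over $r_j$ is $\Gamma(\alpha_j+s)|\lambda_j|^{-2\alpha_j-2s}$, and we find
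\[
I(s)=\pm\,\Omega^{-\alpha}\prod_{j=1}^d\Gamma(\alpha_j+s)\cdot E_\Gamma(f,s).
\]
So $E_\Gamma(f,s)$ is entire. Now put $s=0$ and use Lemma \ref{lem:integral} and Proposition \ref{prop:representative}.
\end{proof}

\section{Application to critical values of Hecke $L$-functions}\label{sec:L}

It remains to allow roots of unity in $\Gamma$ and to choose the function $f$.

\subsection{Integrality of Eisenstein series}

\begin{theorem}\label{thm:Eisenstein}
Let $\frmm$, $\frc$, $\Gamma$ be as in Notation \ref{not:XY} and $f\in\Phi^0(\frmm,\frc)^\Gamma$. Then $E_\Gamma(f,s)$ is entire and
\[
\frac{(\alpha-\ul1)!\,(2\pi i)^{|\beta|}}{\Omega^\alpha\,\Omega^{\vee\beta}}\,E_\Gamma(f,0)\in R .
\]
\end{theorem}

\begin{proof}
For torsion free $\Gamma$ this is Theorem \ref{thm:formula}, since $c_\Gamma(f)\in R$. If $\Gamma'\subset\Gamma$ has finite index and $f'\in\Phi^0(\frmm,\frc)^{\Gamma'}$, then the trace $\tr f':=\sum_{\gamma\in\Gamma/\Gamma'}\gamma^*f'$ satisfies $E_\Gamma(\tr f',s)=E_{\Gamma'}(f',s)$. It is therefore enough to show that the $R$-module $\Phi^0(\frmm,\frc)^\Gamma$ is spanned by traces from torsion free subgroups $\Gamma'$.

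Taking invariants under a finitely generated group commutes with flat base change, so this can be checked over a finite \'etale covering of $\Spec R$. Choose one over which $\cK_{\frmm\frc}$ is the constant $\sO_L$-module $\sO_L/\frmm\times\sO_L/\frc$ and the group of $N\frc$-th roots of unity is constant. Then $\Phi^0(\frmm,\frc)$ has the basis $\one_{x+\frmm}\cdot\epsilon$, where $x\in\sO_L/\frmm$ is non-zero and $\epsilon$ is a non-trivial additive character of $\sO_L/\frc$. The group $\Gamma$ permutes this basis, so the invariants are spanned by orbit sums.

Write the stabilizer of $f'=\one_{x+\frmm}\cdot\epsilon$ as $\Gamma'\times\Delta$, with $\Gamma'$ torsion free and $\Delta$ finite. Then $\tr f'$ is $|\Delta|$ times the orbit sum, and we have to see that $|\Delta|\in R^\times$. Let $\gamma\in\Delta$ have prime order $p$. The character $\epsilon$ is trivial on the ideal $(\gamma-1)\sO_L+\frc$, which is therefore proper. This ideal contains $p$ and $N\frc$. Hence $p$ divides $N\frc$ and is a unit in $R$.
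\end{proof}

\subsection{Integrality of $L$-values}

\begin{theorem}[Critical values of Hecke $L$-functions]\label{thm:main}
Let $\chi$ be an algebraic Hecke character of $L$ of conductor $\frf$, with values in a number field $E\subset\C$, such that $\chi((\lambda))=\ol\lambda{}^\beta/\lambda^\alpha$ for $\lambda\equiv1\ \mathrm{mod}^\times\,\frf$. Let $\cA/R$ be as in Notation \ref{not:setup}, and assume that the point $1\in\C^d/\frf=\cA(\frf)(\C)$ is defined over $R$. Put
\[
L^*(\chi):=\frac{(\alpha-\ul1)!\,(2\pi i)^{|\beta|}}{\Omega^\alpha\,\Omega^{\vee\beta}}\,L_\frf(\chi,0),
\]
and let $\sO_ER\subset\C$ be the ring generated by $\sO_E$ and $R$.
\begin{enumerate}
\item If $\frf\ne\sO_L$, then for every ideal $\frc$ prime to $\frf$
\[
\bigl(\chi(\frc)N\frc-1\bigr)L^*(\chi)\in\sO_ER\Bigl[\frac1{\frf N\frc}\Bigr].
\]
\item If $\frf=\sO_L$, then for all coprime ideals $\frc$ and $\frc'$
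\[
\bigl(1-\chi(\frc')\bigr)\bigl(\chi(\frc)N\frc-1\bigr)L^*(\chi)\in\sO_ER\Bigl[\frac1{N(\frc\frc')}\Bigr].
\]
\item The number $L^*(\chi)$ lies in the field of fractions of $\sO_ER$. The data can be chosen with $R=\sO_k[1/d_L]$ for a number field $k\supset E$, and then $L^*(\chi)\in k$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1) and (2) together. Replace $R$ by the ring on the right hand side, and call the left hand side $v$. Let $\Gamma$ be the group of units congruent to $1$ modulo $\frf$. For $\gamma\in\Gamma$ one has $\ol\gamma{}^\beta/\gamma^\alpha=\chi((\gamma))=1$. Put
\[
\frn:=\frf,\quad f_0:=\one_{1+\frf}\quad\text{in case (1)},\qquad\qquad
\frn:=\frc',\quad f_0:=1-\one_{\frc'}\quad\text{in case (2)}.
\]
In both cases $\frn$ is \'etale over $R$, and $f_0\in\Phi(\frn)$ by Section \ref{sec:coverings}. Moreover $f_0$ is $\Gamma$-invariant and vanishes on $\frn$.

Let $M\ge1$ be an integer. Let $\frb$ run through representatives of the ray classes modulo $\frf$ which are integral and prime to $M\frn\frc$. The function
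\[
f_\frb:=\one_\frb\cdot f_0\cdot(N\frc\,\one_\frc-1)
\]
satisfies \eqref{eq:f} with $\frmm=\frb\frn$, because $\frmm/\frmm\frc\to\sO_L/\frc$ is bijective. Thus $f_\frb\in\Phi^0(\frb\frn,\frc)^\Gamma$ over $R[1/N\frb]$.

For an ideal $\fra$ prime to $\frf$, the map $\lambda\mapsto\lambda\fra^{-1}$ is a bijection from the non-zero $\Gamma$-orbits in $\fra\cap(1+\frf)$ to the integral ideals in the ray class of $\fra^{-1}$. Hence
\[
E_\Gamma(\one_\fra\one_{1+\frf},s)=\chi(\fra)N\fra^{-s}\sum_{\fra'\in[\fra^{-1}]}\chi(\fra')(N\fra')^{-s}.
\]
Apply this to $\fra=\frb$ and $\frb\frc$, and in case (2) also to $\frb\frc'$ and $\frb\frc\frc'$. In case (1) we obtain
\[
\sum_\frb\chi(\frb)^{-1}N\frb^s\,E_\Gamma(f_\frb,s)=\bigl(\chi(\frc)N\frc^{1-s}-1\bigr)L_\frf(\chi,s),
\]
and in case (2) the right hand side acquires the factor $1-\chi(\frc')(N\frc')^{-s}$.

Some power $\frb^m$ has a generator $\lambda\equiv1\bmod\frf$, and $\chi(\frb)^{-m}=\lambda^\alpha/\ol\lambda{}^\beta$ is integral over $\Z[1/N\frb]$. So $\chi(\frb)^{-1}\in\sO_E[1/N\frb]$. Putting $s=0$ and applying Theorem \ref{thm:Eisenstein} gives $v\in R[1/\prod_\frb N\frb]$. Thus the ideal $\{n\in\Z\mid nv\in R\}$ contains an integer prime to $M$. As $M$ was arbitrary, $v\in R$.

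We turn to (3). The characters $\chi$ and $\chi N$ have non-zero infinity type, because $\alpha\neq0$ and $\beta+\ul1\neq0$. Hence neither is trivial on the ideals prime to a given modulus. We can therefore choose $\frc$ and $\frc'$ so that the factors in (1) and (2) are non-zero, which gives the first assertion. Since $\Sigma$ is lifted from a CM subfield, $\C^d/\sO_L$ is an abelian variety. Together with its endomorphisms it is defined over a number field $k$ \cite{Lang}, and it acquires good reduction everywhere over a finite extension \cite{ST}. Enlarge $k$ further, so that it contains $E$ and $L^{\mathrm{Gal}}$, the torsion point $1$ of $\cA(\frf)$ is rational, and the invertible eigenspaces of $\omega_{\cA/R}$ and $\omega_{\cA^\vee/R}$ over $R=\sO_k[1/d_L]$ are free. The N\'eron model over $R$ then provides the required data.
\end{proof}

\appendix
\section{Equivariant cohomology and residues}

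We list the standard facts used above. None of them involves abelian schemes or $L$-functions.

\subsection{Equivariant cohomology}\label{app:equivariant}
Let a group $\Gamma$ act on a topological space $T$, and let $\sG$ be a $\Gamma$-sheaf of abelian groups on $T$. The groups $H^i(T,\Gamma;\sG)$ are the derived functors of $\sG\mapsto H^0(T,\sG)^\Gamma$. They are functorial in $\sG$ and in $T$; see \cite[Chapitre V]{Gro}.

\begin{itemize}
\item[(E1)] There is a spectral sequence $H^a(\Gamma,H^b(T,\sG))\Rightarrow H^{a+b}(T,\Gamma;\sG)$. In particular, if $H^b(T,\sG)=0$ for $b<n$, then $H^n(T,\Gamma;\sG)=H^n(T,\sG)^\Gamma$.
\item[(E2)] A resolution $\sG\to\sC^\bullet$ by $\Gamma$-sheaves maps to an injective resolution, uniquely up to homotopy. This gives maps $H^n(\sC^\bullet(T)^\Gamma)\to H^n(T,\Gamma;\sG)$, which are compatible with morphisms of resolutions and with forgetting the action.
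\item[(E3)] Let $\Gamma$ be a lattice of translations of $P\cong\R^n$. Take for $T$ a point and for $\sC^\bullet$ the de Rham complex of $P$, which resolves $\C$. The map in (E2) is then de Rham's isomorphism for the torus $\Gamma\backslash P$. Thus the class in $H^n(\Gamma,\C)$ of an invariant $n$-form $\tau$ has the value $\pm\int_{\Gamma\backslash P}\tau$ on a generator of $H_n(\Gamma,\Z)$.
\end{itemize}

\subsection{Residues}
Let $\cX$ be smooth of relative dimension $d$ over a noetherian ring, $\cD\subset\cX$ a closed subscheme which is finite \'etale over the base, and $\sF$ a vector bundle on $\cX$. Locally $\cD$ is defined by a regular sequence $t_1,\dots,t_d$. For (R1) and (R2) see \cite[Expos\'es II, III]{SGA2} and \cite[III, \S7]{Har}. Both hold equally for a finite subset of a complex manifold of dimension $d$. For this case and for (R3) see \cite[Chapter 5]{GH}.

\begin{itemize}
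\item[(R1)] The sheaves of local cohomology of $\sF\otimes\Omega^d$ with support in $\cD$ vanish in degrees $i<d$. Hence $H^i_\cD(\cX,\sF\otimes\Omega^d)=0$ for $i<d$, and classes of degree $d$ can be defined and compared locally.
\item[(R2)] There is a canonical map $\delta\colon H^0(\cD,\sF|_\cD)\to H^d_\cD(\cX,\sF\otimes\Omega^d)$. For a local section $g$ of $\sF$, the class $\delta(g|_\cD)$ is the boundary of the \v Cech $(d-1)$-cocycle
\[
g\,\frac{\dd t_1\wedge\dots\wedge\dd t_d}{t_1\cdots t_d}
\]
for the covering of the complement of $\cD$ by the sets $\{t_j\ne0\}$. It does not depend on the choice of the $t_j$. So $\delta$ commutes with automorphisms, base change and analytification.
\item[(R3)] On a punctured polydisc around $0\in\C^d$, the \v Cech cocycle $g\,\dd z/(z_1\cdots z_d)$, with $g$ holomorphic, has the Dolbeault representative
\[
\pm\,g\,\frac{(d-1)!}{(\sum_j|z_j|^2)^{d}}\sum_j(-1)^{j-1}\ol z_j\,\dd\ol z_1\wedge\dots\wedge\widehat{\dd\ol z_j}\wedge\dots\wedge\dd\ol z_d\wedge\dd z ,
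\]
where the sign depends only on $d$. For $g=1$ this is the \emph{Bochner--Martinelli kernel}. Its integral over a sphere around $0$ is $\pm(2\pi i)^d$, as is the integral of $\dd z/(z_1\cdots z_d)$ over a product of circles.
\end{itemize}

\end{document}
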